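# Universal atoms with function spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector spaces with an orbit-finite spanning set generalise orbit-finite sets, and they have function spaces when the atoms carry only equality or a linear order. For richer atoms this breaks down, already for the Rado graph. We show that function spaces come back when the atoms are made richer still. They exist, over every field, for the atomless Boolean algebra, and for every structure that can be interpreted in this algebra together with the ordered rationals. Consequently, every countable structure over a finite relational vocabulary is an induced substructure of an oligomorphic structure with function spaces. For weighted automata over the new atoms, we obtain closure under reversal, a translation into algebras, and an explicit bound for testing equivalence.

## 1 Introduction

An orbit-finite set is built from the elements of an infinite structure, called atoms, and it has finitely many elements up to automorphisms of that structure. Such sets can replace finite sets in much of automata theory [1]. What they lack is function spaces, which are needed to reverse an automaton or to turn it into a monoid.

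Bojańczyk, Nguyễn and Stefański [4] describe two remedies. The first one allows only single-use functions. The second one keeps all equivariant functions, and replaces sets by vector spaces that have an orbit-finite spanning set. The second remedy covers more automata, including all deterministic ones. However, the first remedy works for every structure over a finite relational vocabulary, while the second one is stated only for atoms with equality or order. It fails for a structure as basic as the random graph.

**Example 1.1 (Strangers).** Suppose that the atoms are the vertices of the Rado graph. Think of vertices as people and of edges as acquaintance, and call two people *strangers* if they are distinct and not adjacent. The language "the first letter is a stranger to all later letters" is recognised by a deterministic automaton with one register.

To read the input from right to left, we would use tests on the register as states. After the suffix John · Eve · Mark, the test is "$x$ is a stranger to John, Eve and Mark". Longer suffixes give tests with more and more names, and these are not linear combinations of tests with a bounded number of names (see Example 2.3). Therefore the space of tests has no orbit-finite spanning set. ⌟

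The positive results that we know of concern tame structures. Bojańczyk, Klin and Moerman [3] proved that dual spaces are orbit-finitely spanned for equality and for order, and they found the counterexample for the Rado graph. Przybyłek [12] treated $\omega$-stable oligomorphic structures, for spaces that have an orbit-finite basis. Recently, Yang, Bojańczyk and Klin [16] proved that chains of equivariant subspaces have bounded length for the Rado graph and many related structures, so the failure of function spaces is not caused by long chains.

The natural suspect is the *independence property* of model theory, that is, the ability of one formula to pick out arbitrary subsets of arbitrarily large finite sets. If this were the obstacle, then vector spaces could not have function spaces for any atoms that contain all finite graphs. The next example suggests otherwise.

**Example 1.2 (Strangers, continued).** Describe each person by the nonempty set of clubs that they belong to, and say that two people are acquainted if they share a club. Every graph can be described this way, using one club for each edge and one private club for each vertex. If sets of clubs are the atoms, then the test from Example 1.1 becomes

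$$x \text{ is disjoint from } \text{John}\cup\text{Eve}\cup\text{Mark},$$

and this union is a single atom. The test "$x$ meets each of John, Eve and Mark" is not of this form. By inclusion and exclusion, it is a linear combination of tests that are. ⌟

**Contributions of this paper.** The main result is that the atomless Boolean algebra has function spaces, over every field, and that this remains true when the ordered rationals are added (Theorem 3.4). In other words, the orbit-finitely spanned vector spaces over these atoms form a symmetric monoidal closed category.

The result passes to all structures that are interpretable in these atoms (Theorem 4.2). They include the equality atoms, the ordered atoms and the vector spaces over finite fields. They also include, for each finite relational vocabulary, a structure that contains every countable structure over that vocabulary (Theorem 4.4). Thus vector spaces, like single-use functions, give function spaces for every finite relational vocabulary. The price is that new atoms must be added, and the Rado graph shows that this cannot be avoided.

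As an application, we consider weighted automata. Over the new atoms they can be reversed and converted into algebras. We also bound the length of the shortest word that distinguishes two automata (Theorem 5.2). The usual argument for such a bound is not available, since chains of equivariant subspaces can be infinite.

The proof uses two ideas from elsewhere. One is the method of Sam and Snowden [13] for proving ascending chain conditions. The other is the use of Ramsey theory, in the form of extreme amenability [10], to study vector spaces with atoms, as done by Evans [7]. The key new step is a way of enlarging a presentation of a vector space, so that each vector gets a representative with the same support.

The closest algebraic work is that of Bouc and Thévenaz on correspondence functors [5, 6], which Snowden [14] connected to the symmetry group of the Cantor set. These papers study tensor categories related to our dual spaces. They do not concern the category of all orbit-finitely spanned spaces, in which a nonzero object can have a zero dual (Example 3.3).

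## 2 Vector spaces with atoms

We recall the basic definitions; see [1, 2] for more details. Fix a field $\mathsf F$, on which we make no assumptions. The atoms are a countable structure $\mathbb A$ that is *oligomorphic*, which means that every power $\mathbb A^d$ has finitely many orbits under the automorphism group.

Suppose that this group acts on a set. A set of atoms *supports* an element $x$ if every automorphism that fixes these atoms also fixes $x$. An element is *equivariant* if it has empty support, and the same terminology applies to subsets and functions. A *set with atoms* is a set with an action in which every element has a finite support. It is *orbit-finite* if it has finitely many orbits. Orbit-finite sets are closed under products.

**Definition 2.1 (Orbit-finitely spanned space).** A *vector space with atoms* is a vector space over $\mathsf F$ that is a set with atoms, with automorphisms acting linearly. It is *orbit-finitely spanned* if it is spanned by finitely many orbits.

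An example is the space $\operatorname{Lin}X$ of finite formal linear combinations of elements of an orbit-finite set $X$. Orbit-finitely spanned spaces are closed under direct sums, tensor products, and images under equivariant linear maps.

### 2.1 Finiteness of function spaces

We write $V\Rightarrow W$ for the space of finitely supported linear maps from $V$ to $W$. An automorphism $g$ acts on it by $f\mapsto g\circ f\circ g^{-1}$. The special case $V\Rightarrow\mathsf F$ is called the *dual* of $V$.

**Definition 2.2.** The structure $\mathbb A$ *has function spaces* if $V\Rightarrow W$ is orbit-finitely spanned whenever $V$ and $W$ are.

In this case, the category of orbit-finitely spanned spaces and equivariant linear maps is symmetric monoidal closed. Indeed, let $f:Z\otimes V\to W$ be equivariant and linear. The map $v\mapsto f(z\otimes v)$ is supported by any support of $z$. Hence currying is a bijection between equivariant linear maps $Z\otimes V\to W$ and equivariant linear maps $Z\to(V\Rightarrow W)$.

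**Example 2.3.** We recall why the Rado graph does not have function spaces [3, Example 9]. If the dual of $\operatorname{Lin}\mathbb A$ were orbit-finitely spanned, then it would be spanned by functions with supports of size at most $n$, for some $n$. Let $f$ be the characteristic function of the vertices that are strangers to distinct vertices $a_0,\ldots,a_n$, and write $f$ as a linear combination of such functions $f_i$.

Let $S$ be a finite set that contains all the $a_j$ and the chosen supports of all the $f_i$. For each $J\subseteq\{0,\ldots,n\}$, choose a vertex $x_J\notin S$ whose neighbours in $S$ are exactly the $a_j$ with $j\in J$. The support of each $f_i$ misses some $a_j$, so $\sum_J(-1)^{|J|}f_i(x_J)=0$. The same sum for $f$ is $1$, a contradiction. ⌟

## 3 Boolean atoms

Let $K$ be the Cantor space, and let $\mathbb B$ be the Boolean algebra of its clopen subsets. This is the unique countable atomless Boolean algebra. (The word "atomless" means that it has no minimal nonzero elements. In the rest of the paper, "atom" has the meaning from Section 2.) This structure is oligomorphic, and its automorphisms are the homeomorphisms of $K$.

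### 3.1 Function spaces for Boolean powers

For a nonempty finite set $\Gamma$, the *Boolean power* $\Gamma[\mathbb B]$ is the set of locally constant functions from $K$ to $\Gamma$. A homeomorphism $g$ acts on it by $y\mapsto y\circ g^{-1}$. This set is orbit-finite, because the orbit of a function is determined by its image. For example, $\mathbb B^d$ is the Boolean power of $\{0,1\}^d$.

For Boolean powers, function spaces are inherited from finite sets. Write $\Gamma\rightharpoonup\Delta$ for the finite set of partial functions from $\Gamma$ to $\Delta$ that have nonempty domain. An element $z$ of $(\Gamma\rightharpoonup\Delta)[\mathbb B]$ can be applied pointwise to an element $y$ of $\Gamma[\mathbb B]$. The result is the function $t\mapsto z(t)(y(t))$ if this is defined for all $t\in K$, and it is the zero vector otherwise. This extends to a linear map

$$[z]:\operatorname{Lin}\Gamma[\mathbb B]\to\operatorname{Lin}\Delta[\mathbb B].$$

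**Proposition 3.1.** *The assignment $z\mapsto[z]$ gives an equivariant linear isomorphism*

$$\operatorname{Lin}\,(\Gamma\rightharpoonup\Delta)[\mathbb B]\quad\cong\quad\operatorname{Lin}\Gamma[\mathbb B]\Rightarrow\operatorname{Lin}\Delta[\mathbb B].$$

**Example 3.2.** Take $\Gamma=\{0,1\}$, and let $\Delta$ have one element. At each point of $K$, an element $z$ allows the value $0$, the value $1$, or both. The proposition says that the dual of $\operatorname{Lin}\mathbb B$ has a basis that consists of the tests "$a\subseteq x\subseteq b$", for clopen sets $a\subseteq b$. The tests from Example 1.2 are those where $a$ is empty. ⌟

### 3.2 Function spaces for all orbit-finitely spanned spaces

Most orbit-finitely spanned spaces have no orbit-finite basis. One could try to handle them by reducing function spaces to duals. The following example shows that this is not possible.

**Example 3.3 (A space with zero dual).** Let $W$ be the space of locally constant functions $K\to\mathsf F$. It is spanned by the characteristic functions $1_e$ of clopen sets, so it is orbit-finitely spanned.

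Let $\lambda:W\to\mathsf F$ be linear and supported by a finite clopen partition of $K$, and let $d$ be a block of this partition. The value $\lambda(1_e)$ is the same scalar $\alpha$ for all nonempty proper clopen subsets $e\subset d$. Splitting $e$ in two gives $\alpha=2\alpha$, so $\alpha=0$. Such functions $1_e$ span $W$, and hence $\lambda=0$. ⌟

In particular, $V\Rightarrow W$ cannot be identified with the dual of $V\otimes W$, as is done in the appendix of [4]. (This identification also fails for the equality atoms. If $V=\mathsf F$ and $W=\operatorname{Lin}\mathbb A$, then only the second space contains a nonzero equivariant vector. Our proof covers the equality and ordered atoms without using it.)

We now state the main theorem. Write $\mathbb B+\mathbb Q$ for the two-sorted structure that consists of $\mathbb B$ and the ordered rationals, with no relations between the sorts.

**Theorem 3.4.** *Over every field, the structure $\mathbb B+\mathbb Q$ has function spaces. Furthermore, over these atoms, every equivariant subspace of an orbit-finitely spanned space is orbit-finitely spanned.*

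Proposition 3.1 and Theorem 3.4 are proved in Appendix A. The second sentence of the theorem is essentially due to Sam and Snowden [13].

The difficulty in the first sentence is the target space. If $W$ is a quotient of $\operatorname{Lin}Y$, then a vector in $W$ can have a much smaller support than any of its representatives. For this reason, a finitely supported map into $W$ need not lift to a finitely supported map into $\operatorname{Lin}Y$. We solve this by adding to $Y$ new elements, which stand for elements of $Y$ in generic position. Ramsey theory is used to show that the new elements do not cause any vectors of $W$ to become equal.

## 4 Beyond Boolean algebras

Theorem 3.4 is about one structure, but many others can be defined in it.

**Definition 4.1.** A structure is *interpretable in $\mathbb B+\mathbb Q$* if its universe is an orbit-finite set over $\mathbb B+\mathbb Q$, and its relations and operations are equivariant.

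Up to isomorphism, this is the same as first-order interpretability without parameters. In the next theorem, supports and orbits refer to the automorphism group of the interpreted structure itself.

**Theorem 4.2.** *Every structure that is interpretable in $\mathbb B+\mathbb Q$ is oligomorphic, and it has function spaces over every field.*

**Example 4.3.** The theorem applies to the following structures.

1. The equality atoms, the ordered atoms, and $\mathbb B$ itself.
2. The Boolean power of any finite algebra, with pointwise operations. For a finite field $\mathbb F_q$, this gives the vector space of countably infinite dimension over $\mathbb F_q$. The characteristic of $\mathsf F$ may divide $q$.
3. The partial order $(\mathbb B,\subseteq)$. It contains every finite partial order, by sending each element to the set of elements below or equal to it.
4. For $r\geq2$, the hypergraph on the nonempty clopen sets, in which $r$ distinct sets form an edge if they have a common point. It contains every finite $r$-uniform hypergraph, by the construction from Example 1.2. ⌟

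For $r=2$, the last item is a graph that has function spaces and has the same finite induced subgraphs as the Rado graph. The representation of graphs by intersections is classical, and it works for any relations.

**Theorem 4.4.** *For every finite relational vocabulary $\sigma$, there is an oligomorphic $\sigma$-structure $\mathbb U$, interpretable in $\mathbb B$, with the following properties.*

1. *It has function spaces over every field.*
2. *Every countable $\sigma$-structure $\mathbb A$ embeds in $\mathbb U$ as an induced substructure.*
3. *The embedding can be chosen so that the action of $\operatorname{Aut}(\mathbb A)$ extends to an action on $\mathbb U$ by automorphisms, in which every element has a finite support in $\mathbb A$.*

The structure $\mathbb A$ need not be oligomorphic; it could be Presburger arithmetic with addition as a ternary relation. By the last item, every vector space with atoms $\mathbb U$ is also a vector space with atoms $\mathbb A$. Hence we get a monoidal closed category whose objects are vector spaces with atoms $\mathbb A$, and in which the spaces $\operatorname{Lin}\mathbb U^d$ contain the spaces $\operatorname{Lin}\mathbb A^d$. It is the notion of finiteness that has been relaxed, since orbits are counted using the automorphisms of $\mathbb U$.

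Both theorems are proved in Appendix B. They do not classify the oligomorphic structures that have function spaces, and we leave this problem open. They do show that the answer is not determined by the independence property, or by the class of finite substructures.

## 5 Weighted automata

A *weighted automaton* consists of an orbit-finite alphabet $\Sigma$, an orbit-finitely spanned state space $V$, an equivariant initial vector, and equivariant linear maps

$$\delta:V\otimes\operatorname{Lin}\Sigma\to V\qquad\qquad \mathrm{out}:V\to\mathsf F.$$

It computes a function $\Sigma^*\to\mathsf F$, by applying the transitions to the initial vector and then applying $\mathrm{out}$.

Function spaces give the standard constructions, as in [3]. The reverse of the computed function is computed with state space $V\Rightarrow\mathsf F$: start in $\mathrm{out}$, precompose with transitions, and evaluate at the initial vector. Similarly, sending a word to its state transformation gives a homomorphism into the algebra $V\Rightarrow V$. Conversely, an algebra can serve as a state space, with multiplication as the transition. This proves the following.

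**Corollary 5.1.** *If the atoms are interpretable in $\mathbb B+\mathbb Q$, then the following are equivalent for a function $f:\Sigma^*\to\mathsf F$.*

1. *It is computed by a weighted automaton.*
2. *Its reverse is computed by a weighted automaton.*
3. *It is an equivariant homomorphism into an orbit-finitely spanned algebra with equivariant multiplication, followed by an equivariant linear map to $\mathsf F$.*

Equivalence of weighted automata is usually tested by bounding the length of chains of equivariant subspaces. No such bound exists here: there are infinite chains for vector space atoms over $\mathbb F_2$ when $\mathsf F=\mathbb F_2$ [2, Theorem 4.16], and therefore also for $\mathbb B$. However, it is enough to count the steps of a chain that are visible in the dual space, and there are boundedly many of these.

An automaton over an interpretable structure is also an automaton over $\mathbb B+\mathbb Q$. By Lemma A.1, its state space has the form required in the next theorem.

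**Theorem 5.2.** *Consider a weighted automaton over $\mathbb B+\mathbb Q$ whose state space is a quotient of $\operatorname{Lin}(\Gamma[\mathbb B]\times\mathbb Q^k)$, and let $p=2^{|\Gamma|}-1$. If the automaton computes a nonzero function, then this function is nonzero on some word of length less than $p^p(2k+1)^{2k}$.*

These results have consequences that do not mention Boolean algebras. A *weighted register automaton* over a vocabulary $\sigma$ has finitely many control states, each with a fixed number of registers, and its letters are tuples of atoms of a fixed length. The initial state has no registers. A transition is selected by the control state and the quantifier-free type of the registers and the input letter. It gives a finite linear combination of successors, whose registers are filled with atoms from the old registers and the letter. The output weight depends on the control state and the quantifier-free type of the registers.

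Such an automaton can be run over any $\sigma$-structure, and its value on a word depends only on the substructure induced by the atoms of that word. By Theorem 4.4, the function that it computes over any countable structure is the restriction of a function that satisfies the conditions of Corollary 5.1.

**Corollary 5.3.** *Let $\mathsf F$ be a computable field. Let $\mathcal C$ be the class of all finite $\sigma$-structures for a finite relational vocabulary $\sigma$, or of all finite $r$-uniform hypergraphs, or of all finite partial orders. Given two weighted register automata, one can decide if they agree on all words over structures in $\mathcal C$. The same is true when the second automaton reads its input from right to left.*

For graphs, the last sentence is about automata over the Rado graph, where function spaces are not available for reversing the second automaton. The proofs are in Appendix C.

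## References

1. M. Bojańczyk. *Slightly Infinite Sets*. Lecture notes.
2. M. Bojańczyk, J. Fijalkow, B. Klin, J. Moerman. Orbit-finite-dimensional vector spaces and weighted register automata. *TheoretiCS* 3, 2024.
3. M. Bojańczyk, B. Klin, J. Moerman. Orbit-finite-dimensional vector spaces and weighted register automata. *LICS*, 2021.
4. M. Bojańczyk, L. T. D. Nguyễn, R. Stefański. Function spaces for orbit-finite sets. arXiv:2404.05265, 2024.
5. S. Bouc, J. Thévenaz. Correspondence functors and lattices. arXiv:1902.05444, 2019.
6. S. Bouc, J. Thévenaz. Tensor product of correspondence functors. arXiv:1903.01750, 2019.
7. D. M. Evans. Permutation modules for Ramsey structures. Preprint, 2026.
8. R. L. Graham, B. L. Rothschild. Ramsey's theorem for $n$-parameter sets. *Trans. Amer. Math. Soc.* 159, 1971.
9. G. Higman. Ordering by divisibility in abstract algebras. *Proc. London Math. Soc.* (3) 2, 1952.
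10. A. S. Kechris, V. G. Pestov, S. Todorcevic. Fraïssé limits, Ramsey theory, and topological dynamics of automorphism groups. *Geom. Funct. Anal.* 15, 2005.
11. V. G. Pestov. On free actions, minimal flows, and a problem by Ellis. *Trans. Amer. Math. Soc.* 350, 1998.
12. M. R. Przybyłek. A note on Stone–Čech compactification in ZFA. arXiv:2304.09986.
13. S. V. Sam, A. Snowden. Gröbner methods for representations of combinatorial categories. *J. Amer. Math. Soc.* 30, 2017.
14. A. Snowden. On the representation theory of the symmetry group of the Cantor set. arXiv:2308.06648.
15. J. D. Wiltshire-Gordon. Categories of dimension zero. *Proc. Amer. Math. Soc.* 147, 2019.
16. J. Yang, M. Bojańczyk, B. Klin. The finite length property of the Rado graph and friends. *LICS*, 2026. arXiv:2605.21681.

## A Function spaces over Boolean atoms

This appendix proves Proposition 3.1 and Theorem 3.4. The plan is as follows.

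1. We present every orbit-finitely spanned space as a quotient of a space with a convenient basis.
2. We show that equivariant subspaces are orbit-finitely spanned.
3. We construct function spaces between spaces that have an orbit-finite basis.
4. We show how to lift vectors from a quotient without increasing their supports.
5. We use this to lift entire functions, which reduces the general case to step 3.

### A.1 Contexts and standard sets

Let $G=\operatorname{Homeo}(K)\times\operatorname{Aut}(\mathbb Q,<)$ be the automorphism group of $\mathbb B+\mathbb Q$. A *partition* always means a finite partition into nonempty clopen sets, called *blocks*. Every nonempty clopen set is homeomorphic to $K$, and it has partitions of every positive size. In particular, any bijection between the blocks of two partitions of $K$ is realised by a homeomorphism.

A *context* is a pair $c=(D,S)$, where $D$ is a partition of $K$ and $S$ is a finite set of rationals. Write $G_c$ for the group of automorphisms that map each block of $D$ onto itself and fix each element of $S$. We say that $c$ *supports* an object if $G_c$ fixes it. An object is finitely supported exactly when some context supports it.

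We write $(D,S)\leq(D',S')$ if $D'$ refines $D$ and $S\subseteq S'$. Any finitely many contexts have an upper bound. The *gaps* of $S$ are the $|S|+1$ open intervals that make up $\mathbb Q\setminus S$.

A *standard set* is a set of the form $X=\Gamma[\mathbb B]\times\mathbb Q^k$, with $k\geq0$. For $x=(y,q)\in X$, define the context $c\vee x$ by refining $D$ with the level sets of $y$ and adding the coordinates of $q$ to $S$. The stabiliser of $x$ in $G_c$ is exactly $G_{c\vee x}$.

The $G_c$-orbit of $x$ is called its *type over $c$*. It is described by:

- the nonempty set $y(d)\subseteq\Gamma$, for each block $d\in D$;
- the order relations among the coordinates of $q$ and the elements of $S$.

There are finitely many types over $c$. If $c$ does not support $x$, then the $G_c$-orbit of $x$ is infinite.

**Lemma A.1.** *Every orbit-finitely spanned space is a quotient of $\operatorname{Lin}X$ for some standard set $X$.*

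*Proof.* Suppose that the space is spanned by the orbits of $v_1,\ldots,v_n$, and that $c=(D,S)$ supports all these vectors. Take $\Gamma=D\times\{1,\ldots,n\}$ and $k=|S|$. Let $x_i\in X$ consist of the function that is equal to $(d,i)$ on each block $d$, and the increasing enumeration of $S$. The elements $x_i$ are in different orbits, and each has stabiliser $G_c$. Map $gx_i$ to $gv_i$, and map all other elements of $X$ to zero. ∎

### A.2 Ascending chains

The argument in this section is that of Sam and Snowden [13] for finite sets with surjections and for finite linear orders. We give it in the form that we need, writing $[n]$ for $\{1,\ldots,n\}$.

**Lemma A.2.** *Every equivariant subspace of an orbit-finitely spanned space is orbit-finitely spanned.*

*Proof.* By Lemma A.1, it suffices to show that $\operatorname{Lin}X$ has no infinite strictly ascending chain of equivariant subspaces, for a standard set $X=\Gamma[\mathbb B]\times\mathbb Q^k$.

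A *frame of size $(n,m)$* is a partition of $K$ with blocks numbered by $[n]$, together with $m$ rationals numbered in increasing order. A *code of size $(n,m)$* is a pair $(a,i)\in\Gamma^n\times[m]^k$; we treat the size as part of the code. A frame decodes the codes of its size injectively into elements of $X$. Every vector in $\operatorname{Lin}X$ arises this way from a linear combination of codes, for some frame.

For an equivariant subspace $U$, let $U(n,m)$ be the space of linear combinations of codes of size $(n,m)$ that decode to vectors in $U$. This does not depend on the frame, since $G$ is transitive on frames of a given size.

Order $\Gamma$ linearly, and order the codes of each size lexicographically. Let $\operatorname{Lead}(U)$ be the set of codes that occur as the greatest code of a nonzero vector in some $U(n,m)$. The dimension of $U(n,m)$ is the number of such codes of size $(n,m)$. Hence $U\subsetneq U'$ implies $\operatorname{Lead}(U)\subsetneq\operatorname{Lead}(U')$.

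Consider a surjection $\rho:[n']\to[n]$ with $\min\rho^{-1}(1)<\cdots<\min\rho^{-1}(n)$, and a strictly increasing map $\iota:[m]\to[m']$. They induce a map on codes

$$(a,i)\mapsto(a\circ\rho,\ \iota\circ i).$$

This map is strictly increasing for the lexicographic order. It also takes $U(n,m)$ into $U(n',m')$. To see this, take a frame of size $(n',m')$, merge its blocks according to $\rho$, and keep the rationals selected by $\iota$. Write $s\preceq s'$ if some map of this kind takes the code $s$ to the code $s'$. We have shown that $\operatorname{Lead}(U)$ is upward closed for $\preceq$.

An infinite strictly ascending chain would therefore give codes $s_1,s_2,\ldots$ such that $s_j\not\preceq s_l$ for all $j<l$. We show that there is no such sequence.

Represent a code $(a,i)$ by two words. The first is $a$, with the first occurrence of each letter marked. The second has length $m$, and its $j$-th letter is the set $\{l\in[k]:i_l=j\}$. By passing to a subsequence, we can assume that all the words $a$ use the same set of letters. Higman's lemma [9] says that the scattered subword order over a finite alphabet is a well-quasi-order, and this property is preserved by finite products. Hence there are an earlier code $(a,i)$ and a later code $(a',i')$ such that both words of the former embed in the corresponding words of the latter.

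The embedding of the second words is a strictly increasing map $\iota$ with $i'=\iota\circ i$. Let $e$ be the embedding of the first words, and define $\rho(e(j))=j$. For a position $u$ outside the image of $e$, let $\rho(u)$ be the first position in $a$ that carries the letter $a'_u$. Since $e$ preserves marks, $e(\rho(u))$ is the first position with this letter in $a'$, so it is smaller than $u$. It follows that $a'=a\circ\rho$ and $\min\rho^{-1}(j)=e(j)$ for all $j$. Thus $(a,i)\preceq(a',i')$, a contradiction. ∎

### A.3 Spaces with a basis

*Proof of Proposition 3.1.* The assignment $z\mapsto[z]$ is equivariant. Fix a partition $D$. We show that the maps $[z]$, for $z$ constant on the blocks of $D$, form a basis of the space of linear maps supported by $D$. This suffices, since any finitely many objects are supported by a common partition.

A linear map supported by $D$ is specified by its value on one representative $y$ of each type over $D$. This value can be any vector supported by $D\vee y$. Such a vector is a linear combination of elements of $\Delta[\mathbb B]$ that are constant on the blocks of $D\vee y$, because all other elements have infinite orbits under the stabiliser. These blocks correspond to pairs $(d,\gamma)$ with $d\in D$ and $\gamma\in y(d)$.

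It follows that the maps supported by $D$ have a basis $(e_z)$, indexed by functions $z:D\to(\Gamma\rightharpoonup\Delta)$. The map $e_z$ applies $z$ pointwise to $y$ if the set $y(d)$ is *equal* to the domain of $z(d)$ for every block $d$, and it returns zero otherwise. We have

$$[z]=\sum_{z'}e_{z'},$$

where $z'$ ranges over the functions such that each $z'(d)$ is a restriction of $z(d)$ to a nonempty domain. This change of basis is triangular, with ones on the diagonal. ∎

**Lemma A.3.** *If $X$ and $T$ are orbit-finite sets over $\mathbb B+\mathbb Q$, then $\operatorname{Lin}X\Rightarrow\operatorname{Lin}T$ is orbit-finitely spanned.*

*Proof.* We begin with the dual of $\operatorname{Lin}X$ for a standard set $X=\Gamma[\mathbb B]\times\mathbb Q^k$. It is spanned by the characteristic functions of types over contexts. Each of these is the product of a function on $\Gamma[\mathbb B]$ and a function on $\mathbb Q^k$.

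The first factor belongs to an orbit-finitely spanned space, by Proposition 3.1 with $|\Delta|=1$. The second factor tests the order among the coordinates, and it tests that each coordinate is equal to a given rational or lies in a given gap. It uses at most $2k$ rationals, so there are finitely many orbits of such factors. Hence the dual of $\operatorname{Lin}X$ is orbit-finitely spanned.

By Lemma A.1, the dual of any orbit-finitely spanned space embeds in a dual of this kind. It is therefore orbit-finitely spanned, by Lemma A.2. Finally, sending a linear map to its matrix embeds $\operatorname{Lin}X\Rightarrow\operatorname{Lin}T$ in the dual of $\operatorname{Lin}(X\times T)$, and we apply Lemma A.2 again. ∎

### A.4 Lifting vectors without increasing supports

The following lemma is the central step of the proof.

**Lemma A.4 (Lifting).** *For every orbit-finitely spanned space $W$ there are an orbit-finite set $T$, a vector space with atoms $\widehat W$ that contains $W$ as an equivariant subspace, and an equivariant linear map*

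$$\kappa:\operatorname{Lin}T\to\widehat W,$$

*with the following property. If a context supports $w\in W$, then it supports some $v\in\operatorname{Lin}T$ with $\kappa(v)=w$.*

#### A.4.1 Ramsey theory

A topological group is *extremely amenable* if each of its continuous actions on a nonempty compact Hausdorff space has a fixed point. This property is preserved by finite products, because the fixed points of one factor form a compact set on which the other factors act. Automorphism groups are given the topology of pointwise convergence on the atoms. We use two published results.

**Fact A.5** ([11]). *The group $\operatorname{Aut}(\mathbb Q,<)$ is extremely amenable.*

**Fact A.6** ([10, Section 6]). *One can choose linear orders on the blocks of all partitions of $K$ so that:*

1. *if $D'$ refines $D$, then the blocks of $D$ are ordered in the same way as the least blocks of $D'$ that they contain;*
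2. *the group $H$ of homeomorphisms that respect all these orders is transitive on the partitions of any given size;*
3. *the group $H$ is extremely amenable.*

The orders in Fact A.6 are obtained by restricting the canonical ordering of the atomless Boolean algebra from [10] to the blocks, and reversing it. Item 3 is the dynamical form of the Graham–Rothschild theorem [8]. We use extreme amenability only through the next lemma; compare [7].

**Lemma A.7.** *Let an extremely amenable group $E$ act linearly on a vector space $W$, with open stabilisers. If $w\in W$ is fixed by $E$ and is a finite sum of vectors of the form $u-hu$, with $u\in W$ and $h\in E$, then $w=0$.*

*Proof.* Suppose that $w\neq0$. Since characters separate the elements of an abelian group, there is an additive homomorphism $\chi_0:W\to\mathbb R/\mathbb Z$ with $\chi_0(w)\neq0$. Consider all additive homomorphisms $\chi:W\to\mathbb R/\mathbb Z$ with $\chi(w)=\chi_0(w)$. They form a nonempty closed subset of the compact space $(\mathbb R/\mathbb Z)^W$.

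The group $E$ acts on this subset because it fixes $w$, and the action is continuous because stabilisers are open. A fixed point $\chi$ vanishes on every $u-hu$, and therefore on $w$. This is a contradiction. ∎

#### A.4.2 Elements in generic position

Fix a standard set $Y=\Gamma[\mathbb B]\times\mathbb Q^k$. Let $L$ be the finite set of nonempty lists over $\Gamma$ without repetitions, and define the orbit-finite set

$$T=L[\mathbb B]\times\big((\mathbb Q\cup\{-\infty\})\times\{0,\ldots,k\}\big)^k.$$

We view $Y$ as an equivariant subset of $T$, by identifying $\gamma\in\Gamma$ with the one-element list, and a rational $s$ with $(s,0)$. Intuitively, a longer list describes a region in which several values are finely mixed, and $(s,j)$ with $j>0$ describes a point infinitesimally above $s$.

An *arrangement* $\omega$ of a context $c=(D,S)$ is a choice, for each block $d\in D$, of a copy of the orders from Fact A.6, transported along some homeomorphism $K\to d$. Thus $\omega$ orders the blocks of every partition of every $d\in D$. The subgroup $H_{c,\omega}\leq G_c$ that respects these orders is isomorphic, as a topological group, to $H^{|D|}\times\operatorname{Aut}(\mathbb Q,<)^{|S|+1}$. It is therefore extremely amenable.

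Define a function $\pi_{c,\omega}:Y\to T$ on $(y,q)\in Y$ as follows.

- The first component is constant on each block $d\in D$. Its value there is the list of the values of $y$ on $d$, in the order that $\omega$ gives to their level sets inside $d$.
- The coordinate $q_l$ is replaced by $(s,j)$. Here $s$ is the greatest element of $S\cup\{-\infty\}$ with $s\leq q_l$, and $j$ is the number of distinct rationals in $(s,q_l]$ that are coordinates of $q$.

We extend this function linearly to $\operatorname{Lin}Y\to\operatorname{Lin}T$.

**Lemma A.8.** *These maps have the following properties.*

1. *For $x\in Y$, the element $\pi_{c,\omega}(x)$ is supported by $c$. It is equal to $x$ if $c$ supports $x$.*
2. *If $x,x'\in Y$ have the same image under $\pi_{c,\omega}$, then they are in the same $H_{c,\omega}$-orbit.*
3. *For $g\in G$ and $x\in Y$, we have $g\,\pi_{c,\omega}(x)=\pi_{gc,g\omega}(gx)$.*
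4. *Let $c\leq c'$ be contexts with arbitrary arrangements $\omega$ and $\omega'$. For every $v\in\operatorname{Lin}Y$ there is some $g\in G_c$ with $\pi_{c',\omega'}(gv)=\pi_{c,\omega}(v)$.*

*Proof.* Items 1 and 3 follow from the definition. For item 2, apply Fact A.6(2) to the level sets in each block. For the rationals, the pairs $(s,j)$ determine the order relations among the coordinates and the elements of $S$.

For item 4, let $c=(D,S)$ and $c'=(D',S')$. We define the two components of $g$ separately.

Take a block $d\in D$. Partition it into pieces $d_1<\cdots<d_n$, ordered by $\omega$, such that every function $y$ occurring in $v$ is constant on each piece. Partition each block $d'\subseteq d$ of $D'$ into the same number of pieces $d'_1<\cdots<d'_n$, ordered by $\omega'$. Let $g$ map $d_j$ homeomorphically onto the union of the sets $d'_j$, over all these $d'$.

The value of $gy$ on $d'_j$ is then the value of $y$ on $d_j$. By Fact A.6(1), the list of $y$ on $d$ and the list of $gy$ on $d'$ are both obtained from the sequence of these $n$ values by keeping the first occurrences. Hence the lists are equal.

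Now take a gap of $S$. Let $g$ fix $S$ and move the finitely many rationals of $v$ that lie in this gap into the leftmost gap of $S'$ inside it. The two gaps have the same left endpoint, and $g$ preserves the order, so the pairs $(s,j)$ do not change. ∎

#### A.4.3 Proof of the lifting lemma

By Lemma A.1, we can write $W=(\operatorname{Lin}Y)/U$ for a standard set $Y$ and an equivariant subspace $U$. Take $T$ as above, and define

$$\widehat U=\sum_{c,\omega}\pi_{c,\omega}(U)\ \subseteq\ \operatorname{Lin}T,$$

where the sum ranges over all contexts and all their arrangements. This subspace is equivariant by Lemma A.8(3), and it contains $U$ by Lemma A.8(1). Let $\widehat W=(\operatorname{Lin}T)/\widehat U$, and let $\kappa$ be the quotient map. The first claim below shows that $W$ embeds in $\widehat W$.

**Claim A.9.** $\widehat U\cap\operatorname{Lin}Y=U$.

*Proof.* Suppose that $v\in\operatorname{Lin}Y$ is a finite sum $\sum_i\pi_{c_i,\omega_i}(u_i)$ with $u_i\in U$. Choose a context $c$ that is above all the $c_i$ and supports every element occurring in $v$. Choose any arrangement $\omega$ of $c$.

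By Lemma A.8(4), there are automorphisms $g_i$ such that $v=\pi_{c,\omega}(u)$ for $u=\sum_i g_iu_i\in U$. By Lemma A.8(1), we also have $v=\pi_{c,\omega}(v)$. Hence $v-u$ is in the kernel of $\pi_{c,\omega}$.

This kernel is spanned by the differences $x-x'$ of elements of $Y$ that have the same image. By Lemma A.8(2), each such difference has the form $x-hx$ with $h\in H_{c,\omega}$. Therefore the class of $v$ in $W$ is a finite sum of vectors $w-hw$ with $h\in H_{c,\omega}$. This class is also fixed by $H_{c,\omega}$, since $c$ supports $v$. By Lemma A.7 it is zero, that is, $v\in U$. ∎

**Claim A.10.** *If $c$ supports $w\in W$, and $v\in\operatorname{Lin}Y$ is any representative of $w$, then $\kappa(\pi_{c,\omega}(v))=w$ for every arrangement $\omega$ of $c$.*

*Proof.* Choose a context $c'\geq c$ that supports every element occurring in $v$, with an arrangement $\omega'$. By Lemma A.8(1) and (4), there is some $g\in G_c$ such that

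$$\pi_{c,\omega}(v)-v=\pi_{c',\omega'}(gv-v).$$

Since $g$ fixes $w$, the vector $gv-v$ is in $U$. Hence the right-hand side is in $\widehat U$. ∎

The vector $\pi_{c,\omega}(v)$ is supported by $c$, by Lemma A.8(1). This completes the proof of Lemma A.4.

### A.5 The function space

*Proof of Theorem 3.4.* The second sentence of the theorem is Lemma A.2. For the first, let $V$ and $W$ be orbit-finitely spanned. Write $V$ as a quotient of $\operatorname{Lin}X$ for a standard set $X$. Then $V\Rightarrow W$ embeds in $\operatorname{Lin}X\Rightarrow W$. By Lemma A.2, it suffices to show that the latter space is orbit-finitely spanned.

Apply Lemma A.4 to $W$, and define

$$N=\{\,f\in(\operatorname{Lin}X\Rightarrow\operatorname{Lin}T)\ :\ \text{the image of }\kappa\circ f\text{ is contained in }W\,\}.$$

This is an equivariant subspace, so it is orbit-finitely spanned by Lemmas A.3 and A.2. It remains to show that the equivariant linear map

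$$N\to(\operatorname{Lin}X\Rightarrow W),\qquad f\mapsto\kappa\circ f$$

is surjective.

Let $\varphi:\operatorname{Lin}X\to W$ be supported by a context $c$. Choose a representative $x$ of each $G_c$-orbit in $X$. The vector $\varphi(x)$ is supported by $c\vee x$. By Lemma A.4, it is equal to $\kappa(v_x)$ for some $v_x\in\operatorname{Lin}T$ supported by $c\vee x$. Define

$$f(gx)=g\,v_x\qquad\text{for }g\in G_c.$$

This is well defined, because the stabiliser of $x$ in $G_c$ is $G_{c\vee x}$, which fixes $v_x$. The linear extension of $f$ is supported by $c$, and it satisfies $\kappa\circ f=\varphi$. ∎

## B Beyond Boolean algebras

*Proof of Theorem 4.2.* Let $\mathbb A$ be interpretable in $\mathbb B+\mathbb Q$. The group $G$ acts on $\mathbb A$ by automorphisms, with finitely many orbits on each $\mathbb A^d$. In particular, $\mathbb A$ is oligomorphic.

Every set with atoms $\mathbb A$ becomes a set with atoms $\mathbb B+\mathbb Q$, since any finitely many elements of $\mathbb A$ are supported by a context. Every $\operatorname{Aut}(\mathbb A)$-orbit in such a set is an equivariant image of an orbit of tuples from $\mathbb A$, so it splits into finitely many $G$-orbits. Hence spaces $V$ and $W$ that are orbit-finitely spanned over $\mathbb A$ are also orbit-finitely spanned over $\mathbb B+\mathbb Q$.

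The linear maps $V\to W$ that have a finite support in $\mathbb A$ form a $G$-invariant subspace of the function space over $\mathbb B+\mathbb Q$. By the two parts of Theorem 3.4, this subspace is spanned by finitely many $G$-orbits. It is therefore spanned by finitely many $\operatorname{Aut}(\mathbb A)$-orbits. ∎

*Proof of Theorem 4.4.* Let $I$ consist of a symbol $*$ and all pairs $(R,j)$, where $R\in\sigma$ and $j$ is an argument position of $R$. The universe of $\mathbb U$ is $\mathbb B^I$, and a relation $R$ of arity $r$ is interpreted by

$$R(u_1,\ldots,u_r)\quad\iff\quad u_1(R,1)\cap\cdots\cap u_r(R,r)\neq\emptyset.$$

This structure is interpretable in $\mathbb B$, so Theorem 4.2 gives oligomorphism and item 1.

Let $\mathbb A$ be a nonempty countable $\sigma$-structure. Let $\Omega$ be the disjoint union of its universe and of its relations, each viewed as a set of tuples. For $a\in\mathbb A$, define subsets of $\Omega$ by

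$$e(a)(*)=\{a\},\qquad\qquad e(a)(R,j)=\{\,t\in R^{\mathbb A}:t_j=a\,\}.$$

The map $e$ is injective. The intersection of $e(a_1)(R,1),\ldots,e(a_r)(R,r)$ is nonempty exactly when $R(a_1,\ldots,a_r)$ holds in $\mathbb A$.

These subsets generate a countable Boolean algebra; let $Z$ be its Stone space. The space $Z\times K$ is nonempty, compact, metrisable and zero-dimensional, and it has no isolated points. Hence it is a Cantor space, and we use it as the Cantor space that underlies $\mathbb B$. Sending a clopen set $b\subseteq Z$ to $b\times K$ turns $e$ into an embedding $\mathbb A\to\mathbb U$. This proves item 2.

The group $\operatorname{Aut}(\mathbb A)$ acts on $\Omega$ and permutes the generating subsets. Hence it acts on $Z$, and it acts on $Z\times K$ through the first coordinate. The resulting action on $\mathbb U$ makes $e$ equivariant. Every clopen subset of $Z\times K$ is a Boolean combination of finitely many sets $e(a)(i)\times K$ and $Z\times b$, so it has a finite support in $\mathbb A$. This proves item 3. ∎

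## C Weighted automata

Fix $X=\Gamma[\mathbb B]\times\mathbb Q^k$ and $p=2^{|\Gamma|}-1$. For a context $c$, let $\operatorname{Tp}(c)$ be the finite set of types of elements of $X$ over $c$. Let

$$\tau_c:\operatorname{Lin}X\to\operatorname{Lin}\operatorname{Tp}(c)$$

be the linear map that sends each element to its type. Fix a context $c_0$ with $p$ blocks and $k$ rationals. We have $|\operatorname{Tp}(c_0)|\leq p^p(2k+1)^{2k}$.

The next lemma says that this one context detects everything that is visible in the dual space. The operations on the Boolean part of a type are those of the correspondence functors in [5], and triangular arguments of a similar kind appear in [15].

**Lemma C.1.** *Let $U\subseteq U'$ be equivariant subspaces of $\operatorname{Lin}X$ with $\tau_{c_0}(U)=\tau_{c_0}(U')$. Then every finitely supported linear map $\operatorname{Lin}X\to\mathsf F$ that vanishes on $U$ also vanishes on $U'$.*

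*Proof.* A linear map to $\mathsf F$ that is supported by $c$ factors through $\tau_c$. It therefore suffices to prove $\tau_c(U)=\tau_c(U')$ for all contexts $c$.

Call a context *small* if it has at most $p$ blocks and at most $k$ rationals. The equality holds for small contexts. Indeed, some automorphism moves a small context to a context $c\leq c_0$, and then $\tau_c$ factors through $\tau_{c_0}$.

*Operations on types.* Let $c=(D,S)$ and $c'=(D',S')$. Call a function $\varphi:\operatorname{Tp}(c)\to\operatorname{Tp}(c')$ *realisable* if for every finite $X_0\subseteq X$ there is some $g\in G$ with

$$\tau_{c'}(gx)=\varphi(\tau_c(x))\qquad\text{for all }x\in X_0.$$

The linear extension of a realisable function maps $\tau_c(U)$ into $\tau_{c'}(U)$, and likewise for $U'$. We obtain realisable functions by combining any Boolean operation with any rational operation from the following list.

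- *Boolean part.* Let $R\subseteq D'\times D$ project onto both factors. It maps a family $(a(d))_{d\in D}$ of nonempty subsets of $\Gamma$ to the family whose value at $d'$ is $\bigcup_{(d',d)\in R}a(d)$. To realise this, split each $d\in D$ into pieces on which all functions from $X_0$ are constant. Split each $d'\in D'$ into pieces, one for each piece of each $d$ with $(d',d)\in R$. Let $g$ map every piece of $D$ onto the union of the corresponding pieces of $D'$.
- *Rational part.* If $S'\subseteq S$, we can *forget* the elements of $S\setminus S'$, which is realised by the identity. If $S\subseteq S'$, we can *push* all coordinates that lie in a gap of $S$ into the rightmost gap of $S'$ inside it, keeping their order. This is realised by an automorphism that fixes $S$.

*Factoring through small contexts.* Fix a context $c=(D,S)$ and a type $t\in\operatorname{Tp}(c)$, with Boolean part $a$. Define a small context $c_t$ as follows. It has one block for each distinct value $A\subseteq\Gamma$ of $a$. For each rational coordinate of $t$, it contains the least element of $S$ that is greater than or equal to that coordinate, if there is one.

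Let $\varphi_t:\operatorname{Tp}(c)\to\operatorname{Tp}(c_t)$ use the relation $\{(A,d):A=a(d)\}$ and forgetting. Let $\psi_t:\operatorname{Tp}(c_t)\to\operatorname{Tp}(c)$ use the relation $\{(d,A):A\subseteq a(d)\}$ and pushing. Define $e_t=\psi_t\circ\varphi_t$. Since $c_t$ is small,

$$e_t(\tau_c(U'))\ \subseteq\ \psi_t(\tau_{c_t}(U'))\ =\ \psi_t(\tau_{c_t}(U))\ \subseteq\ \tau_c(U).\tag{1}$$

*Triangularity.* Number the points and gaps of $S$ from left to right. The *height* of a type with Boolean part $b$ is $\sum_d|b(d)|$, plus the sum of the numbers of the points or gaps occupied by its rational coordinates.

The function $e_t$ replaces $b(d)$ by

$$\bigcup\{\,b(d_1):a(d_1)\subseteq a(d)\,\},$$

which contains $b(d)$, and is equal to it if $b=a$. It moves each rational coordinate weakly to the right, and it preserves the order among the coordinates. By the choice of $c_t$, it does not move the coordinates of $t$. Hence $e_t$ fixes $t$, and every other type is either fixed or sent to a type of strictly greater height.

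List the types as $t_1,\ldots,t_m$ in order of nondecreasing height. The linear map $1-e_{t_j}$ sends the span of $t_j,\ldots,t_m$ into the span of $t_{j+1},\ldots,t_m$. Therefore

$$(1-e_{t_m})\circ\cdots\circ(1-e_{t_1})=0.$$

Expanding this product writes the identity as a linear combination of nonempty compositions of the maps $e_t$. By (1) and $U\subseteq U'$, each such composition sends $\tau_c(U')$ into $\tau_c(U)$. Hence $\tau_c(U')\subseteq\tau_c(U)$. ∎

*Proof of Theorem 5.2.* Let $V$ be the state space and let $N=p^p(2k+1)^{2k}$. For $n\geq0$, let $V_n\subseteq V$ be spanned by the states reached on words of length at most $n$, and let $V_{-1}=0$. These subspaces are equivariant. Let $U_n$ be the inverse image of $V_n$ in $\operatorname{Lin}X$.

The spaces $\tau_{c_0}(U_n)$ form an ascending chain in a space of dimension at most $N$. Hence $\tau_{c_0}(U_{n-1})=\tau_{c_0}(U_n)$ for some $n\in\{0,\ldots,N\}$. By Lemma C.1, every finitely supported linear map $V\to\mathsf F$ that vanishes on $V_{n-1}$ also vanishes on $V_n$.

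Let $w$ be a shortest word with nonzero output, and suppose that $|w|\geq N$. Write $w=w_1w_2$ with $|w_1|=n$. Consider the finitely supported linear map that runs the automaton on $w_2$ and then applies $\mathrm{out}$. It vanishes on $V_{n-1}$ by the minimality of $w$. It does not vanish on the state reached by $w_1$, which is in $V_n$. This is a contradiction. ∎

*Proof of Corollary 5.3.* By Theorem 4.4 or Example 4.3, there is a structure whose finite substructures are those in $\mathcal C$ up to isomorphism, and whose universe is an explicit equivariant subset of a Boolean power. It suffices to compare the automata over this structure.

Over this structure, the configurations of the $i$-th automaton form an equivariant subset $Q_i$ of $\Gamma_i[\mathbb B]$, for a finite set $\Gamma_i$ that can be computed. Here we use the facts that a product of Boolean powers is a Boolean power, and that a disjoint union of Boolean powers embeds in a Boolean power.

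The difference of the two functions is computed with state space $\operatorname{Lin}Q_1\oplus\operatorname{Lin}Q_2$. If the second automaton reads from right to left, then we replace $\operatorname{Lin}Q_2$ by its dual over $\mathbb B$. By Proposition 3.1, this dual is a quotient of $\operatorname{Lin}P[\mathbb B]$, where $P$ is the set of nonempty subsets of $\Gamma_2$.

In both cases, the state space is a quotient of $\operatorname{Lin}\Gamma[\mathbb B]$ for a computable finite set $\Gamma$. Theorem 5.2 gives a computable bound on the length of a shortest word on which the automata disagree. The words below this bound have finitely many quantifier-free types over $\mathcal C$, and we evaluate both automata on each of them. ∎
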